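\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,times,fullpage,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Roots}{\mathrm{Roots}}
\newcommand{\Span}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{An Entropic Local Lemma for Focused Stochastic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Achlioptas, Iliopoulos and Kolmogorov proved that a focused local search algorithm converges quickly if it chooses flaws in a ``traceable'' way and its charges satisfy a local lemma condition. A charge records the worst-case distortion of a background measure by an action. We replace it by a smaller quantity, defined through relative entropy. We also replace traceability by an explicit price: the divergence of the flaw choice from a traceable one. Both improvements extend to Shearer's condition and to point-to-set correlations.

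We prove three converses. The entropic charge is the smallest valid notion of charge. The price of flaw choice is exact on every undirected graph, and unrestricted flaw choice can fail even for independent flaws with resampling oracles. Finally, for deterministic memoryless flaw choice, and for adversarial flaw choice, the new condition is necessary as well as sufficient, and its bound, optimized over the measure, equals the expected running time. For a natural satisfiability algorithm we obtain degrees exponentially larger than the worst-case conditions allow under any measure.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many search problems ask for an element of a finite set $\Omega$ that avoids given subsets $f_1,\ldots,f_m$. Following~\cite{AI}, we call the elements \emph{states} and the subsets \emph{flaws}, and say that $f_i$ is \emph{present} in $\sigma$ if $\sigma\in f_i$. A \emph{focused} algorithm~\cite{Papa} repeatedly chooses a flaw $f_i$ present in its current state $\sigma$ and \emph{addresses} it, moving to a state $\tau$ with some probability $\rho_i(\sigma,\tau)$. It stops when no flaw is present.

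The Lov\'asz Local Lemma (LLL)~\cite{EL} guarantees a flawless state when the flaws are unlikely under a measure $\mu$ and each depends on few others. Shearer~\cite{Shearer} found its exact range for undirected dependency graphs. Moser and Tardos~\cite{Moser,MT} showed that for product measures a focused algorithm finds such a state, and Kolipaka and Szegedy~\cite{KS} extended this to Shearer's range. Harvey and Vondr\'ak~\cite{HV} treated general measures, given \emph{resampling oracles}, i.e., actions that turn $\mu(\cdot\mid f_i)$ into $\mu$.

Achlioptas, Iliopoulos and Kolmogorov~\cite{AIK} allowed arbitrary actions. In their main theorem the role of the probability $\mu(f_i)$ is played by the \emph{charge}
\begin{equation}\label{eq:gamma}
\gamma_i=\max_{\tau\in\Omega}\frac{1}{\mu(\tau)}\sum_{\sigma\in f_i}\mu(\sigma)\rho_i(\sigma,\tau)\enspace.
\end{equation}
Achlioptas, Iliopoulos and Sinclair~\cite{AIS} then split each charge according to the flaws that a transition introduces, and Kolmogorov~\cite{KolExt} gave conditions containing both results.

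Two restrictions run through this work. The first is the maximum in~\eqref{eq:gamma}. An action is judged by its single worst outcome, even if that outcome almost never occurs. For example, suppose that we address a violated clause on $k$ variables by flipping each variable with probability $1/4$. This generates about $0.811k$ bits of entropy. But the action leaves the state unchanged with probability $(3/4)^k$, so $\gamma_i\ge 2^{-0.416k}$ for every choice of $\mu$.

The second restriction concerns flaw choice. The theorem of~\cite{AIK} requires it to be \emph{traceable}, which in applications means that it follows a priority order or a recursion. Arbitrary choice is known to be safe when the actions commute~\cite{Kol,HIK}. Without commutativity, Achlioptas and Iliopoulos~\cite[Section~4.3]{AI} could not go beyond choice by permutations, and the authors of~\cite{AIS} expected their theorem to fail for arbitrary choice.

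We determine what becomes of both restrictions. The charge can be replaced by the largest factor by which the action can raise $\exp\KL{\cdot}{\mu}$. Any flaw choice can be used, provided the condition has a factor $\e^{\kappa}$ to spare, where $\kappa$ bounds its divergence per step from a traceable choice. The upper bounds come from one short change of measure. We then show that neither the new charge nor the factor $\e^\kappa$ can be lowered, and that the resulting theorem characterizes termination.

\section{Statement of Results}\label{sec:results}

Theorems~\ref{thm:simple}--\ref{thm:pts} give sufficient conditions for convergence, with Theorem~\ref{thm:main} as the main result. Theorems~\ref{thm:price}--\ref{thm:complete} are the converses. Logarithms are natural, $H$ is Shannon entropy, and $\KL{\nu}{\mu}=\sum_\sigma\nu(\sigma)\ln(\nu(\sigma)/\mu(\sigma))$. For a vector $\psi$ and a set $S$ we write $\psi_S=\prod_{j\in S}\psi_j$.

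\subsection{Setup}

Let $U(\sigma)$ be the set of indices of the flaws present in $\sigma$. The walk starts at $\sigma_1\sim\theta$, and $\Span(\theta)$ is the union of the sets $U(\sigma)$ with $\theta(\sigma)>0$. At step $s$ it addresses flaw $w_s$ and moves from $\sigma_s$ to $\sigma_{s+1}$. The total number of steps is $T$. A transition $\sigma\to\tau$ addressing $f_i$ \emph{introduces} $f_j$ if $\tau\in f_j$ and either $j=i$ or $\sigma\notin f_j$. The set of all $j$ that can be introduced by addressing $f_i$ is $\Gamma(i)$. These sets are the out-neighborhoods of the \emph{causality digraph}.

A (flaw choice) \emph{mechanism} $p$ assigns to each history $h_s=(\sigma_1,w_1,\ldots,\sigma_s)$ ending in a flawed state a distribution $p(\cdot\mid h_s)$ on $U(\sigma_s)$, from which $w_s$ is drawn. It is \emph{memoryless} if this distribution depends only on $\sigma_s$. Throughout, $p$ is the mechanism that we run, and $r$ is a reference mechanism used in the analysis. Put
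\[
\kappa_s=\KL{p(\cdot\mid h_s)}{r(\cdot\mid h_s)}\enspace.
\]
We say that $p$ has \emph{bias at most $\kappa$} relative to $r$ if $\kappa_s\le\kappa$ always.

Fix a probability measure $\mu>0$ on $\Omega$. Let $f_i^*\subseteq f_i$ contain every state at which $p$ may address $f_i$. The reader may take $f_i^*=f_i$ everywhere except in Theorem~\ref{thm:complete}. Flaws with $f_i^*=\emptyset$ get charge $0$ and play no role. For a distribution $\nu$ on $f_i^*$, let $\nu\rho_i$ be the law of the state obtained by addressing $f_i$ at $\sigma\sim\nu$.

\begin{definition}
The \emph{entropic charge} of $f_i$ is
\[
\eta_i=\max_{\nu}\ \exp\bigl(\KL{\nu\rho_i}{\mu}-\KL{\nu}{\mu}\bigr)\enspace,
\]
where $\nu$ ranges over the distributions on $f_i^*$.
\end{definition}

Call the actions for $f_i$ \emph{atomic} if each $\tau$ can be reached from at most one $\sigma\in f_i$. In this case the exponent is linear in $\nu$, and
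\begin{equation}\label{eq:atomic}
\ln\eta_i=\max_{\sigma\in f_i^*}\ \sum_\tau\rho_i(\sigma,\tau)\ln\frac{\mu(\sigma)\rho_i(\sigma,\tau)}{\mu(\tau)}\enspace.
\end{equation}
So $\eta_i$ takes a geometric mean over the outcomes of an action where $\gamma_i$ takes a maximum. In general $\eta_i$ has the following dual description.

\begin{definition}
Let $B_i$ be a nonnegative matrix that is positive exactly at the pairs $(\sigma,\tau)$ with $\sigma\in f_i^*$ and $\rho_i(\sigma,\tau)>0$. It is a \emph{surrogate} for $\rho_i$ if
\[
\sum_\tau\rho_i(\sigma,\tau)\ln\frac{\rho_i(\sigma,\tau)}{B_i(\sigma,\tau)}\le0\qquad\text{for all }\sigma\in f_i^*\enspace.
\]
Let $\gamma(B_i)$ denote~\eqref{eq:gamma} with $B_i$ in place of $\rho_i$.
\end{definition}

\begin{lemma}\label{lem:dual}
$\eta_i=\inf\gamma(B_i)$, the infimum being over all surrogates.
\end{lemma}

Since $\rho_i$, restricted to $f_i^*$, is itself a surrogate, $\eta_i\le\gamma_i$. If $f_i^*=f_i$, then taking $\nu=\mu(\cdot\mid f_i)$ and writing $\nu_i=\nu\rho_i$ gives
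\begin{equation}\label{eq:sandwich}
\mu(f_i)\le\mu(f_i)\,\e^{\KL{\nu_i}{\mu}}\le\eta_i\le\gamma_i\enspace.
\end{equation}
For a resampling oracle all four terms are equal.

For tail bounds we use intermediate charges. For $\alpha>0$, call $B_i$ an \emph{$\alpha$-surrogate} if $\sum_\tau\rho_i(\sigma,\tau)^{1+\alpha}B_i(\sigma,\tau)^{-\alpha}\le1$ for all $\sigma\in f_i^*$. Let $\gamma_i^{(\alpha)}$ be the infimum of $\gamma(B_i)$ over $\alpha$-surrogates. Power means decrease to the geometric mean as $\alpha\downarrow0$, so $\gamma_i^{(\alpha)}\le\gamma_i$ and $\gamma_i^{(\alpha)}\downarrow\eta_i$.

\subsection{A Simple Random Walk}

A \emph{random-order} mechanism draws at each step a permutation of $[m]$ from a fixed distribution, independently of the past, and addresses the first flaw present. A fixed priority order is one example. Another is the \emph{uniform} mechanism, which addresses a uniformly random present flaw.

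For an undirected graph $G$ on $[m]$, let $N[i]$ be the closed neighborhood of $i$, let $N[I]=\bigcup_{i\in I}N[i]$, and let $q_X(x)=\sum_I(-1)^{|I|}x_I$, summed over the independent sets $I\subseteq X$. A positive vector $x$ satisfies \emph{Shearer's condition} if $q_X(x)>0$ for all $X\subseteq[m]$.

\begin{theorem}\label{thm:simple}
Let $p$ be any mechanism with bias at most $\kappa$ relative to a random-order mechanism, and let $0<\zeta<\e^{-\kappa}$. Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There are $\psi_i>0$ such that $\frac{\eta_i}{\psi_i}\prod_{j\in\Gamma(i)}(1+\psi_j)\le\zeta$ for all $i$. In this case put $Z=\prod_{j\in\Span(\theta)}(1+\psi_j)$.
\item There are a graph $G$ and a vector $x$ satisfying Shearer's condition such that $\Gamma(i)\subseteq N[i]$ and $\eta_i\le\zeta x_i$ for all $i$. In this case put $Z=1/q_{[m]}(x)$.
\end{enumerate}
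Then
\begin{equation}\label{eq:time}
\E\,T\le\frac{\KL{\theta}{\mu}+\ln Z}{\ln(1/\zeta)-\kappa}\enspace.
\end{equation}
\end{theorem}

Relative to the uniform mechanism, $\kappa_s=\ln|U(\sigma_s)|-H(p(\cdot\mid h_s))$. So the theorem covers every mechanism that gives the present flaws probabilities within a factor $K$ of one another, with $\kappa=\ln K$. These probabilities may depend on the whole state and history. With $\kappa=0$, part (b) says that uniformly random flaw choice reaches Shearer's bound without commutativity.

\subsection{A General Theorem}

For a deterministic mechanism, let $\mathcal W_t$ be the set of sequences $(w_1,\ldots,w_t)$ that occur with positive probability. We recall the central definition of~\cite{AIK}, extended to mixtures.

\begin{definition}
Let $\Roots,\List(1),\ldots,\List(m)$ be nonempty families of subsets of $[m]$. An unordered rooted forest with labels in $[m]$ is \emph{admissible} if its roots have distinct labels forming a member of $\Roots$, and the children of each vertex labeled $i$ have distinct labels forming a member of $\List(i)$. A deterministic mechanism is \emph{traceable} if each $\mathcal W_t$ injects into the admissible forests, every sequence going to a forest with the same multiset of labels. A random mixture of mechanisms that are traceable with the same families is also called traceable.
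\end{definition}

We assume that $\emptyset\in\Roots$. This only accounts for runs that start at a flawless state, and is not used for~\eqref{eq:tail}.

\begin{theorem}[Main result]\label{thm:main}
Let $r$ be traceable, let $\psi_1,\ldots,\psi_m>0$, and put
\[
\zeta_i=\frac{\eta_i}{\psi_i}\sum_{S\in\List(i)}\psi_S\enspace,\qquad\zeta=\max_i\zeta_i\enspace,\qquad Z=\sum_{S\in\Roots}\psi_S\enspace.
\]
Then for every mechanism $p$ and every $t$,
\begin{equation}\label{eq:main}
\E\sum_{s=1}^{\min(T,t)}\left(\ln\frac1{\zeta_{w_s}}-\kappa_s\right)\le\KL{\theta}{\mu}+\ln Z\enspace.
\end{equation}
In particular,~\eqref{eq:time} holds if $p$ has bias at most $\kappa$ relative to $r$ and $\zeta<\e^{-\kappa}$. If $p=r$ and $\zeta$ is computed with $\gamma_i^{(\alpha)}$ in place of $\eta_i$, then, with $\xi=\max_\sigma\theta(\sigma)/\mu(\sigma)$,
\begin{equation}\label{eq:tail}
\Pr[T\ge t]\le\bigl(\xi Z\zeta^t\bigr)^{\alpha/(1+\alpha)}\qquad\text{for all }t\ge1\enspace.
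\end{equation}
\end{theorem}

Bounding $\gamma_i^{(\alpha)}$ by $\gamma_i$ and letting $\alpha\to\infty$ in~\eqref{eq:tail} recovers the main theorem of~\cite{AIK}. Taking $\alpha$ small shows that, for $p=r$, the entropic condition $\zeta<1$ already implies an exponential tail.

\subsection{Point-to-Set Correlations}

Following~\cite{AIS}, a flaw is \emph{primary} if it is never removed by addressing another flaw. Fix a set $P$ of indices of primary flaws. A transition that introduces exactly the set $I$ \emph{covers} $S$ if $S\subseteq I$ and $S\cap P=I\cap P$. For a surrogate $B_i$ put
\[
\gamma^S(B_i)=\max_\tau\frac1{\mu(\tau)}\sum_{\sigma:\ \sigma\to\tau\text{ covers }S}\mu(\sigma)B_i(\sigma,\tau)\enspace.
\]

\begin{theorem}\label{thm:pts}
Let $p$, $\kappa$ and $\zeta$ be as in Theorem~\ref{thm:simple}. Suppose that there are surrogates $B_i$ and numbers $\psi_i>0$ such that
\[
\frac1{\psi_i}\sum_{S\subseteq[m]}\gamma^S(B_i)\,\psi_S\le\zeta\qquad\text{for all }i\enspace.
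\]
Then~\eqref{eq:time} holds with $Z=\prod_{j\in\Span(\theta)}(1+\psi_j)\prod_{j\in P}\max(1,1/\psi_j)$.
\end{theorem}

The condition of~\cite{AIS} is the case $B_i=\rho_i$, $\kappa=0$.

\subsection{The Price of Flaw Choice}

One would like to delete $\kappa$ from these theorems. This is impossible even in the most favorable setting, and the factor $\e^\kappa$ is exact.

\begin{theorem}\label{thm:price}
\begin{enumerate}[label=(\alph*)]
\item For all integers $q\ge2$ and $n\ge1$ there is an instance with $qn$ flaws, uniform $\mu$, atomic resampling oracles, $\gamma_i=1/q$ and $\Gamma(i)=\{i\}$, with the following property. Under some deterministic memoryless mechanism, the walk started from $\mu$ runs forever with probability at least $1-q(1-1/q)^n$.
\item Let $G$ be a graph, $\kappa\ge0$, and $x$ a positive vector such that $\lambda x$ violates Shearer's condition for some $0<\lambda<\e^\kappa$. There is an instance whose causality digraph lies in a disjoint union of copies of $G$ with loops, in which every copy of vertex $i$ has $\gamma_i\le x_i$, with the following property. Under some memoryless mechanism with bias at most $\kappa$ relative to the uniform one, the walk runs forever from every flawed state.
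\end{enumerate}
\end{theorem}

If instead $\lambda x$ satisfies Shearer's condition for some $\lambda>\e^\kappa$, then Theorem~\ref{thm:simple}(b) applies to all such instances and mechanisms. Thus, up to its boundary, the safe region for bias $\kappa$ is Shearer's region scaled by $\e^{-\kappa}$.

\subsection{A Sharp Analysis}

One would also like to replace $\eta_i$ by something smaller, such as the average-case quantity $\mu(f_i)\e^{\KL{\nu_i}{\mu}}$ in~\eqref{eq:sandwich}. This is impossible too.

A \emph{move} $(\Omega_0,\mu_0,f,\rho)$ is a single nonempty flaw with its state space, measure and actions. A flaw of a larger instance is a \emph{copy} of the move if the following hold. The state consists of a register with law $\mu_0$, further registers, and a uniform cyclic clock, the three parts being independent under $\mu$. The flaw is present when the first register is in $f$ and the clock shows a given value. Addressing it applies $\rho$ to that register and advances the clock. Copying changes none of the last three terms of~\eqref{eq:sandwich}.

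\begin{theorem}\label{thm:charge}
Fix a move with entropic charge $\eta$, and let $0<c<\eta$. There is $\zeta<1$ such that for all large $n$ there is an instance with flaws $f_0,\ldots,f_n$, at most one of them present in any state, with these properties.
\begin{enumerate}[label=(\roman*)]
\item The flaws $f_1,\ldots,f_n$ are copies of the move.
\item The condition of Theorem~\ref{thm:simple}(a) holds if $f_1,\ldots,f_n$ are given charge $c$ and $f_0$ is given its ordinary charge $\gamma_0$. Moreover, $\ln\xi+\ln Z=O(n)$.
\item $\E\,T=\e^{\Omega(n)}$.
\end{enumerate}
\end{theorem}

So consider any notion of charge that is invariant under copying and never exceeds $\gamma$. If it supports a local lemma, then it is at least $\eta$ on every move.

Finally, we let $\mu$ vary. For each flawed $\sigma$ fix a nonempty set $U^*(\sigma)\subseteq U(\sigma)$. Let $\mathcal P$ be the class of all mechanisms that choose only from these sets, and let $f_i^*=\{\sigma:i\in U^*(\sigma)\}$. If every $U^*(\sigma)$ is a singleton, $\mathcal P$ consists of one deterministic memoryless mechanism. If $U^*=U$, flaw choice is adversarial.

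Writing a sequence as a path shows that every mechanism is traceable when all the families consist of the sets of size at most one. Theorem~\ref{thm:main} with $r=p$ and $\psi\equiv1$ therefore bounds $\E\,T$, for all $p\in\mathcal P$, by
\[
b(\mu)=\frac{\KL{\theta}{\mu}+\ln(m+1)}{\ln(1/\zeta)}\enspace,\qquad\text{provided that }\ \zeta=(m+1)\max_i\eta_i<1\enspace.
\]

\begin{theorem}\label{thm:complete}
The quantity $\sup_{p\in\mathcal P}\E\,T$ is finite from every starting state if and only if some $\mu$ has $\zeta<1$. In that case, for every $\theta$,
\[
\inf_{\mu:\ \zeta<1}b(\mu)=\sup_{p\in\mathcal P}\E\,T\enspace.
\]
\end{theorem}

The proof shows that entropic charges contain drift analysis~\cite{Foster}, and the two methods can be mixed. If $\mu'\propto\mu\e^{-\Phi}$, then $\KL{\nu}{\mu'}=\KL{\nu}{\mu}+\E_\nu\Phi+\mathrm{const}$. Hence the charges $\eta_i'$ under $\mu'$ satisfy
\begin{equation}\label{eq:tilt}
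\eta_i'\le\eta_i\cdot\exp\max_{\sigma\in f_i^*}\Bigl(\sum_\tau\rho_i(\sigma,\tau)\Phi(\tau)-\Phi(\sigma)\Bigr)\enspace.
\end{equation}

\begin{remark}
Consider coloring a graph of maximum degree $\Delta$ with $q$ colors, where a monochromatic edge is addressed by giving one fixed endpoint a uniformly random color. The state stays put with probability $1/q$, so $\gamma_i\ge1/q$ under every measure. But for $q\ge\Delta+1$ the number of monochromatic edges falls by at least $1-\Delta/q$ in expectation. By~\eqref{eq:tilt}, tilting by a large multiple of this number makes all $\eta_i$ as small as we like. So the $\Delta+1$ bound, raised in~\cite{AIK} as a limitation of resampling oracles, follows from Theorem~\ref{thm:simple} with these same oracles.
\end{remark}

\subsection{Comparison with Earlier Work}

The closest use of Shannon entropy is by Achlioptas, Iliopoulos and Vlassis~\cite{AIV}, who study noisy control. They work with the uniform measure and a fixed priority order. Their analogue of the charge is the maximum in-degree of the actions times $\exp(-\min_\sigma H(\rho_i(\sigma,\cdot)))$, which they note is incomparable with $\gamma_i$. For uniform $\mu$ the exponent in the definition of $\eta_i$ is $H(\sigma\mid\tau)-H(\tau\mid\sigma)$, so $\eta_i$ is at most both quantities. Xu~\cite{Xu} studies local search under weak random sources, with a min-entropy constraint on the random tape.

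The number $\ln\eta_i$ is the classical case of the \emph{thermodynamic capacity} of Faist, Berta and Brand\~ao~\cite{FBB}, who identify it as the asymptotic work cost of a channel. That interpretation suggested Theorem~\ref{thm:charge}. The counting arguments of Section~\ref{sec:upper} adapt those of~\cite{AI,AIK,AIS,KS}. The buffer in the proof of Theorem~\ref{thm:price}(a) resembles the queue in the counterexample to the witness tree lemma in~\cite{HV}.

Our results concern the analysis of a given algorithm, and do not by themselves prove that new objects exist. Indeed, by Jensen's inequality the rows of a surrogate sum to at least $1$. Normalizing them gives a \emph{different} algorithm with ordinary charges at most $\gamma(B_i)$. Also, the measure in Theorem~\ref{thm:complete} is built from hitting times, so that theorem does not say how to find a good measure.

\section{Bounding the Entropy of Trajectories}

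\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Drop the index $i$, and let $F(\nu)=\KL{\nu\rho}{\mu}-\KL{\nu}{\mu}$. Let $\beta(\tau,\cdot)$ be a strictly positive distribution on $f^*$ for each $\tau$, and define
\[
L(\nu,\beta)=\sum_{\sigma,\tau}\nu(\sigma)\rho(\sigma,\tau)\ln\frac{\mu(\sigma)\rho(\sigma,\tau)}{\mu(\tau)\beta(\tau,\sigma)}\enspace.
\]
If $\nu^\tau$ is the conditional law of $\sigma\sim\nu$ given the outcome $\tau$, then
\begin{equation}\label{eq:post}
L(\nu,\beta)=F(\nu)+\sum_\tau(\nu\rho)(\tau)\,\KL{\nu^\tau}{\beta(\tau,\cdot)}\enspace.
\end{equation}
So $\inf_\beta L(\nu,\beta)=F(\nu)$. The function $L$ is continuous, linear in $\nu$ and convex in $\beta$. Both domains are convex, and that of $\nu$ is compact. By the minimax theorem~\cite{Sion}, $\inf_\beta\max_\nu L=\max_\nu F=\ln\eta$.

Given $\eta'>\eta$, choose $\beta$ with $\max_\nu L(\nu,\beta)\le\ln\eta'$. Put $B(\sigma,\tau)=\eta'\mu(\tau)\beta(\tau,\sigma)/\mu(\sigma)$ whenever $\sigma\in f^*$ and $\rho(\sigma,\tau)>0$. Taking $\nu$ to be a point mass shows that $B$ is a surrogate. Since $\sum_\sigma\beta(\tau,\sigma)=1$, we have $\gamma(B)\le\eta'$.

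Conversely, given a surrogate $B$, put $\beta(\tau,\sigma)=\mu(\sigma)B(\sigma,\tau)/(\gamma(B)\mu(\tau))$. Each $\beta(\tau,\cdot)$ has mass at most $1$, so the divergences in~\eqref{eq:post} are still nonnegative. Hence $F(\nu)\le L(\nu,\beta)\le\ln\gamma(B)$ for all $\nu$.
\end{proof}

Let $\mathcal T_t$ be the set of trajectories stopped at time $t$. These are the sequences $\Sigma=(\sigma_1,w_1,\ldots,w_\ell,\sigma_{\ell+1})$ with $\theta(\sigma_1)>0$ and all $\rho_{w_s}(\sigma_s,\sigma_{s+1})>0$, such that either $\ell=t$, or $\ell<t$ and $\sigma_{\ell+1}$ is flawless. Given surrogates $B_i$ and numbers $z_i>0$, define the \emph{weight}
\[
M(\Sigma)=\mu(\sigma_1)\prod_{s=1}^{\ell}\frac{r(w_s\mid h_s)\,B_{w_s}(\sigma_s,\sigma_{s+1})}{z_{w_s}}\enspace.
\]
The next lemma reduces all our upper bounds to estimates of the total weight. Its first part is the standard change-of-measure inequality.

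\begin{lemma}\label{lem:transfer}
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal T_t$ has total weight at most $Z$, then for every mechanism $p$,
\[
\E\sum_{s=1}^{\min(T,t)}\left(\ln\frac1{z_{w_s}}-\kappa_s\right)\le\KL{\theta}{\mu}+\ln Z\enspace.
\]
\item Suppose that the $B_i$ are $\alpha$-surrogates, that $p=r$, and that all $z_i\le z$. If the trajectories with exactly $t$ steps have total weight at most $Z$, then $\Pr[T\ge t]\le(\xi Zz^t)^{\alpha/(1+\alpha)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q(\Sigma)$ be the probability that the stopped trajectory under $p$ is $\Sigma$.

(a) We may assume that every $\kappa_s$ in the sum is finite almost surely, since otherwise the left side is $-\infty$. Then $M>0$ wherever $Q>0$, and Jensen's inequality gives $\E\ln(M/Q)\le\ln Z$. Now
\[
\ln\frac{Q(\Sigma)}{M(\Sigma)}=\ln\frac{\theta(\sigma_1)}{\mu(\sigma_1)}+\sum_{s=1}^{\ell}\left(\ln\frac{p(w_s\mid h_s)}{r(w_s\mid h_s)}+\ln\frac{\rho_{w_s}(\sigma_s,\sigma_{s+1})}{B_{w_s}(\sigma_s,\sigma_{s+1})}+\ln z_{w_s}\right)\enspace.
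\]
Whether $s\le\ell$ is determined before $w_s$ is drawn. Given $h_s$, the first term in the parentheses has mean $\kappa_s$. Given $h_s$ and $w_s$, the second has mean at most $0$. Taking expectations proves the claim.

(b) Let $M_0=M\prod_sz_{w_s}$, and let all sums range over the $t$-step trajectories with $Q>0$. Then $\sum M_0\le Zz^t$. Summing out the steps from last to first, the $\alpha$-surrogate property gives $\sum Q\,(Q/M_0)^\alpha\le\xi^\alpha$. By H\"older's inequality,
\[
\sum Q\le\Bigl(\sum Q^{1+\alpha}M_0^{-\alpha}\Bigr)^{1/(1+\alpha)}\Bigl(\sum M_0\Bigr)^{\alpha/(1+\alpha)}\le(\xi Zz^t)^{\alpha/(1+\alpha)}\enspace.\qedhere
\]
\end{proof}

Two observations simplify the estimates. First, if $r$ is a mixture of deterministic mechanisms, then $\prod_sr(w_s\mid h_s)$ is the probability that the mechanism drawn makes the choices in $\Sigma$. So it suffices to bound the total weight for each deterministic mechanism in the mixture.

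Second, $\mu B_i\le\gamma(B_i)\mu$ coordinatewise. As in~\cite[Lemma~1]{AIK}, it follows that the trajectories with a given flaw sequence $w_1,\ldots,w_\ell$ have total weight at most
\begin{equation}\label{eq:word}
\sum_\tau(\mu B_{w_1}\cdots B_{w_\ell})(\tau)\prod_{s=1}^\ell\frac1{z_{w_s}}\le\prod_{s=1}^\ell\frac{\gamma(B_{w_s})}{z_{w_s}}\enspace.
\end{equation}

\section{Proof of Theorems~\ref{thm:simple}--\ref{thm:pts}}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $x_i=\psi_i/\sum_{S\in\List(i)}\psi_S$, so that $\zeta_i=\eta_i/x_i$. Give a forest the value $\prod_vx_{\mathrm{label}(v)}$. Consider the trees with root label $i$ whose vertices all obey the lists. By induction on $n$, those of height less than $n$ have total value at most $x_i\sum_{S\in\List(i)}\psi_S=\psi_i$. So the admissible forests have total value at most $Z$.

Fix $\epsilon>0$. By Lemma~\ref{lem:dual} there are surrogates with $\gamma(B_i)\le(1+\epsilon)\eta_i$. Let $z_i=(1+\epsilon)\zeta_i$. By~\eqref{eq:word}, the trajectories with a given flaw sequence weigh at most the value of the corresponding forest. Distinct sequences have distinct forests, so $\mathcal T_t$ has total weight at most $Z$. Lemma~\ref{lem:transfer}(a) and $\epsilon\to0$ give~\eqref{eq:main}, and then $t\to\infty$ gives~\eqref{eq:time}. The same argument with $\alpha$-surrogates and Lemma~\ref{lem:transfer}(b) gives~\eqref{eq:tail}.
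\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pts}]
Take all $z_i=\zeta$, and fix the permutations $\pi_1,\pi_2,\ldots$ used by the reference mechanism. Consider a trajectory $\Sigma\in\mathcal T_t$ with $\ell$ steps and positive weight. For $1\le s\le\ell+1$, let $E_s$ consist of the $j\in U(\sigma_s)$ such that either $j\in P$, or $f_j$ stays present from time $s$ until it is addressed at some step in $[s,\ell]$.

For $s\le\ell$ we have $w_s\in E_s\subseteq U(\sigma_s)$, so $w_s$ is the $\pi_s$-first element of $E_s$. Also $E_s\setminus\{w_s\}\subseteq E_{s+1}$. Let
\[
S_s=E_{s+1}\setminus(E_s\setminus\{w_s\})\enspace.
\]
Step $s$ covers $S_s$. Indeed, an element of $E_{s+1}$ that was present in $\sigma_s$ belongs to $E_s$, so every element of $S_s$ is introduced at step $s$. Conversely, every element of $P$ introduced at step $s$ lies in $S_s$.

The \emph{record} $(E_1,S_1,\ldots,S_\ell)$ determines all $E_s$ and $w_s$. By the argument for~\eqref{eq:word}, the trajectories with a given record have total weight at most $\prod_s\gamma^{S_s}(B_{w_s})/\zeta$. Note that $E_1\subseteq\Span(\theta)$, that $E_{\ell+1}\subseteq P$, and that $E_{\ell+1}=\emptyset$ if $\ell<t$.

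Now generate a record at random. Choose $E_1\subseteq\Span(\theta)$ with probability $\psi_{E_1}/Z_1$, where $Z_1=\prod_{j\in\Span(\theta)}(1+\psi_j)$. While $s\le t$ and $E_s\ne\emptyset$, let $w_s$ be the $\pi_s$-first element of $E_s$, choose $S_s=S$ with probability $\gamma^S(B_{w_s})\psi_S/(\zeta\psi_{w_s})$, and put $E_{s+1}=(E_s\setminus\{w_s\})\cup S_s$. By hypothesis these probabilities sum to at most $1$; with the remaining probability, abort.

For the record of a trajectory, $\psi_{E_{s+1}}=\psi_{E_s}\psi_{S_s}/\psi_{w_s}$. So that record is the output of the process with probability
\[
\frac{\psi_{E_{\ell+1}}}{Z_1}\prod_{s=1}^\ell\frac{\gamma^{S_s}(B_{w_s})}{\zeta}\ \ge\ \frac1Z\prod_{s=1}^\ell\frac{\gamma^{S_s}(B_{w_s})}{\zeta}\enspace.
\]
Summing over records shows that $\mathcal T_t$ has total weight at most $Z$. Apply Lemma~\ref{lem:transfer}(a) and let $t\to\infty$.
\end{proof}

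\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take surrogates with $\gamma(B_i)\le(1+\epsilon)\eta_i$. We prove the bound with $(1+\epsilon)\zeta$ in place of $\zeta$, and then let $\epsilon\to0$.

(a) With $P=\emptyset$ we have $\gamma^S(B_i)\le\gamma(B_i)$, and $\gamma^S(B_i)=0$ unless $S\subseteq\Gamma(i)$. So Theorem~\ref{thm:pts} applies.

(b) Let $V(S)=q_{[m]\setminus S}(x)/q_{[m]}(x)>0$. Then $V(\emptyset)=1$ and $V([m])=Z$. The identity $q_{X\cup\{i\}}=q_X-x_iq_{X\setminus N[i]}$, valid for $i\notin X$, gives
\begin{equation}\label{eq:V}
V(S)=V(S\setminus\{i\})+x_iV(S\cup N[i])\qquad\text{for every }i\in S\enspace.
\end{equation}
Fix the permutations $\pi_1,\pi_2,\ldots$, and give a flaw sequence the value $\prod_sx_{w_s}$. We claim that, for all $s$ and $S$, the sequences of length at most $L$ that can be addressed from step $s$ on, starting at states with $U(\sigma_s)\subseteq S$, have total value at most $V(S)$.

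We use induction on $L$. List $S=\{i_1,\ldots,i_k\}$ in the order $\pi_s$, and let $S_j=\{i_j,\ldots,i_k\}$. Telescoping~\eqref{eq:V} gives
\[
V(S)=1+\sum_{j=1}^kx_{i_j}V(S_j\cup N[i_j])\enspace.
\]
The first term pays for the empty sequence, which settles $L=0$. If $w_s=i_j$, then $U(\sigma_s)\subseteq S_j$, and so $U(\sigma_{s+1})\subseteq S_j\cup N[i_j]$. By induction, the $j$th summand pays for the sequences that begin with $i_j$. This proves the claim.

With $z_i=(1+\epsilon)\zeta$, the claim and~\eqref{eq:word} bound the total weight of $\mathcal T_t$ by $Z$. Apply Lemma~\ref{lem:transfer}(a) and let $t\to\infty$.
\end{proof}

\section{Proof of Theorems~\ref{thm:price}--\ref{thm:complete}}

\begin{proof}[Proof of Theorem~\ref{thm:price}(a)]
A state consists of variables $y_{a,c}\in[q]$, for $a\in[n]$ and $c\in[q]$, and a buffer $u\in[q]$. The flaw $f_{a,c}$ is the event $y_{a,c}=c$. To address it, copy $u$ into $y_{a,c}$ and then redraw $u$ uniformly. Each state is reached from exactly one state of $f_{a,c}$, with probability $1/q$. So this is an atomic resampling oracle of charge $1/q$, and it affects no other flaw.

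The mechanism addresses a present flaw $f_{a,c}$ with $c=u$ whenever there is one. Such a step leaves $y$ unchanged. With probability at least $1-q(1-1/q)^n$, the initial state has a present flaw $f_{a,c}$ for every $c$. Then $y$ never changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}(b)]
We first build an instance with no flawless state from Shearer's extremal measure~\cite{Shearer}. Let $y$ be the smallest positive multiple of $x$ at which some $q_X$ vanishes. Then $y\le\lambda x$, $q_X(y)=0$, and $q_Y(y)\ge0$ for all $Y$. Below, all polynomials are evaluated at $y$. For $A\subseteq Y$,
\begin{equation}\label{eq:ie}
\sum_{L\subseteq A\text{ independent}}y_L\,q_{Y\setminus N[L]}=q_{Y\setminus A}\enspace,
\end{equation}
because on the left an independent set $J\subseteq Y$ contributes $y_J\sum_{L\subseteq J\cap A}(-1)^{|J|-|L|}$.

For independent $I\subseteq X$ let $\mu_0(I)=y_Iq_{X\setminus N[I]}$. By~\eqref{eq:ie} with $A=Y=X$ this is a probability measure, and $\mu_0(\emptyset)=0$. Let $\Omega_0$ be its support, and let the flaws present in $I$ be the elements of $I$.

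Fix $i\in I\in\Omega_0$, and let $K=I\setminus\{i\}$. Apply~\eqref{eq:ie} with $Y=X\setminus N[K]$ and $A=Y\cap N[i]$. It shows that the sets $J$ with $J\setminus N[i]=K$ have total measure $\mu_0(I)/y_i$. We address $i$ by moving to such a $J$ with probability $y_i\mu_0(J)/\mu_0(I)$. This introduces only flaws in $N[i]$. Since $i$ and $J$ determine $I$, the charge is at most $y_i$.

Now choose $n$ with $(\e^{-\kappa}+1/n)\lambda\le1$, and let $R=(n|X|)!$. Let $\Omega$ consist of $\Omega_0^n\times\mathbb Z_R$ and one flawless state $*$. Give $*$ measure $1-\epsilon$, and give the rest $\epsilon$ times the product of $\mu_0^n$ and the uniform measure. In a state $(I_1,\ldots,I_n,u)$ some number $k\ge n$ of flaws is present. List them in a fixed order. The \emph{window} consists of $\lceil\e^{-\kappa}k\rceil$ cyclically consecutive ones, starting at position $u\bmod k$. Addressing a flaw in the window performs the above action in its coordinate and redraws $u$ uniformly. Addressing any other flaw leads to $*$.

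Since $k$ divides $R$, a present flaw lies in the window for at most a fraction $\e^{-\kappa}+1/n$ of the values of $u$. So, for a copy of $i$, the ratio in~\eqref{eq:gamma} is at most $(\e^{-\kappa}+1/n)y_i\le x_i$ at each $\tau\ne*$. At $\tau=*$ it is at most $\epsilon/(1-\epsilon)$, which is below $x_i$ for small $\epsilon$. The mechanism that chooses uniformly from the window has bias $\ln(k/\lceil\e^{-\kappa}k\rceil)\le\kappa$, and it never reaches $*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charge}]
Let $\nu$ attain the maximum defining $\eta$, and let $\tilde\nu=\nu\rho$. Put $d=\KL{\nu}{\mu_0}$ and $\tilde d=\KL{\tilde\nu}{\mu_0}$, so that $\tilde d-d=\ln\eta$. Define $\epsilon>0$ by $\eta=c\,\e^{5\epsilon}$. In $\Omega_0^n$ let
\[
A=\{y:0<\nu^n(y)\le\e^{(d+\epsilon)n}\mu_0^n(y)\}\enspace,\qquad\tilde A=\{y:\tilde\nu^n(y)\ge\e^{(\tilde d-\epsilon)n}\mu_0^n(y)\}\enspace.
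\]
By Hoeffding's inequality, $\nu^n(A)$ and $\tilde\nu^n(\tilde A)$ are at least $1-\e^{-an}\ge1/2$ for some $a>0$ and all large $n$. Let $\theta_0=\nu^n(\cdot\mid A)$.

The state space is $\Omega_0^n\times\mathbb Z_{n+1}$, and $\mu$ is the product of $\mu_0^n$ and the uniform measure. For $k\in[n]$, the flaw $f_k$ is the copy of the move on register $k$ at clock value $k$. The flaw $f_0$ is $\tilde A\times\{0\}$. Addressing it redraws all registers from $\theta_0$ and sets the clock to $1$. The walk starts from this same distribution.

Since $\mu_0^n(\tilde A)\le\e^{-(\tilde d-\epsilon)n}$ and $\theta_0\le2\e^{(d+\epsilon)n}\mu_0^n$, we have
\[
\gamma_0\le2(\e^{2\epsilon}/\eta)^n=2(\e^{-3\epsilon}/c)^n\enspace.
\]
Also $\Gamma(k)\subseteq\{k+1\}$, with indices modulo $n+1$. Let $\psi_0=L$ and $\psi_k=L(c\,\e^\epsilon)^{n+1-k}$ for $k\in[n]$, with $L$ chosen so that $\min_k\psi_k=1/(\e^{\epsilon/2}-1)$. Then $1+\psi_k\le\e^{\epsilon/2}\psi_k$ for all $k$. Hence, for $k\in[n]$ and large $n$,
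\[
\frac{c(1+\psi_{k+1})}{\psi_k}\le\e^{-\epsilon/2}\enspace,\qquad\frac{\gamma_0(1+\psi_1)}{\psi_0}\le2\e^{\epsilon/2-2\epsilon n}\le\e^{-\epsilon/2}\enspace.
\]
Moreover, $Z=1+\psi_1=\e^{O(n)}$ and $\xi\le2(n+1)\e^{(d+\epsilon)n}$. This proves (ii) with $\zeta=\e^{-\epsilon/2}$.

The walk proceeds in rounds, each starting from $\theta_0$. All registers then lie in $f$, so $f_1,\ldots,f_n$ are addressed in turn. Since $\theta_0\le2\nu^n$, the law of the registers afterwards is at most $2\tilde\nu^n$. The walk stops only if they fall outside $\tilde A$, which has probability at most $2\e^{-an}$. So the expected number of rounds is at least $\e^{an}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\Phi(\sigma)$ be the supremum over $\mathcal P$ of the expected running time from $\sigma$. Mechanisms see the initial state, so $\sup_{p\in\mathcal P}\E\,T=\E_\theta\Phi$. If some $\mu$ has $\zeta<1$, then Theorem~\ref{thm:main} shows that $\Phi$ is finite and that $\E_\theta\Phi\le b(\mu)$.

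Conversely, suppose that $\Phi$ is finite. For $\sigma\in f_i^*$, addressing $f_i$ and continuing almost optimally shows that $\Phi(\sigma)\ge1+\sum_\tau\rho_i(\sigma,\tau)\Phi(\tau)$. Under the uniform measure every entropic charge is at most $|\Omega|$. So by~\eqref{eq:tilt}, the measure $\mu_\lambda\propto\e^{-\lambda\Phi}$ with $\lambda>0$ has $\eta_i\le|\Omega|\e^{-\lambda}$ for all $i$. Since $\Phi\ge0$, we also have $\KL{\theta}{\mu_\lambda}\le\lambda\,\E_\theta\Phi+\ln|\Omega|$. Put $L=\ln((m+1)|\Omega|)$. For $\lambda>L$ we get $\zeta<1$ and
\[
b(\mu_\lambda)\le\frac{\lambda\,\E_\theta\Phi+L}{\lambda-L}\enspace,
\]
which tends to $\E_\theta\Phi$ as $\lambda\to\infty$.
\end{proof}

\section{Application to Satisfiability}

\subsection{Statement of Result}

Consider a CNF formula with $m$ clauses, each on exactly $k\ge2$ distinct variables. Its \emph{degree} is the maximum number of clauses that share a variable with a given clause, counting the clause itself. Fix $0<\beta\le1/2$. The \emph{$\beta$-walk} starts at a uniformly random assignment, and addresses a violated clause by flipping each of its variables independently with probability $\beta$. For $\beta=1/2$ this is the algorithm of Moser and Tardos. Let $h_2$ be the binary entropy in bits.

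\begin{theorem}\label{thm:sat}
\begin{enumerate}[label=(\alph*)]
\item Suppose that the degree is at most $d$, that flaw choice has bias at most $\kappa$ relative to a random-order mechanism, and that $\zeta=\e d\,2^{-kh_2(\beta)}<\e^{-\kappa}$. Then the $\beta$-walk satisfies
\[
\E\,T\le\frac{m}{d\,(\ln(1/\zeta)-\kappa)}\enspace.
\]
\item For every even $d$ with $2\beta^{-1}(1-\beta)^{1-k}\le d<2^k$ there is a formula of degree $d$ on which the following all fail for the $\beta$-walk, for every measure $\mu$ and every flaw choice: the hypothesis of the main theorem of~\cite{AIK}, Shearer's condition for the charges $\gamma_i$, and the condition of~\cite{AIS}.
\end{enumerate}
\end{theorem}

For $\beta=1/4$ and large $k$, part (a) reaches degree $2^{0.811k}$, while the worst-case conditions can fail at degree about $6(4/3)^k<2^{0.416k}$. There is an exponential gap for every fixed $\beta<1/2$. We do not claim that the degree in part (a) is the true threshold of the $\beta$-walk.

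\subsection{Applying the Framework}

Let $\mu$ be uniform. A violated clause determines the values of its variables, so the actions are atomic, and~\eqref{eq:atomic} gives $\eta_i=2^{-kh_2(\beta)}$. With $\psi_i=1/d$, the left side of the condition in Theorem~\ref{thm:simple}(a) is at most $\eta_id(1+1/d)^d\le\zeta$. Finally, $\theta=\mu$ and $\ln Z\le m/d$. This proves part (a).

\subsection{The Limits of Worst-Case Charges}

For part (b), put $a=\beta(1-\beta)^{k-1}$, so that $d\ge2/a$ and $a\le(1-\beta)^k$. The formula has two parts on disjoint sets of variables. The first consists of $d$ distinct clauses on the same $k$ variables. The second consists of $d/2$ clauses containing a literal $v$ and $d/2$ clauses containing $\bar v$, with no other shared variables. Both parts are satisfiable.

Start at an assignment satisfying the second part. Then at most one clause is violated at any time, and every sequence of clauses of the first part is addressed with positive probability. Each action leaves the state unchanged with probability $(1-\beta)^k$. So under every $\mu$, the charges of the first part sum to at least $d(1-\beta)^k>1$. These clauses form a clique in the causality digraph, so Shearer's condition fails. Also $\sum_{W\in\mathcal W_t}\prod_s\gamma_{w_s}>1$ for all $t$. The hypothesis of~\cite{AIK} would make this sum tend to $0$, by the forest count in the proof of Theorem~\ref{thm:main}.

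Now let clause $i$ contain $v$ and clause $j$ contain $\bar v$. There are assignments $\sigma$ and $\tau$, differing only at $v$, with $U(\sigma)=\{i\}$ and $U(\tau)=\{j\}$. Both transitions between them have probability $a$. Hence
\[
\gamma^{\{j\}}(\rho_i)\ge a\,\frac{\mu(\sigma)}{\mu(\tau)}\enspace,\qquad\gamma^{\{i\}}(\rho_j)\ge a\,\frac{\mu(\tau)}{\mu(\sigma)}\enspace,
\]
and so $\gamma^{\{j\}}(\rho_i)\psi_j/\psi_i+\gamma^{\{i\}}(\rho_j)\psi_i/\psi_j\ge2a$ for every $\psi$. Summing over all such pairs, the left sides of the conditions of~\cite{AIS} for these $d$ clauses add up to at least $2a(d/2)^2\ge d$. So one of them is at least $1$. Only sets $S$ of size one were used, so restricting the sums to independent sets would not help. This completes the proof of Theorem~\ref{thm:sat}.\qed

\end{document}
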